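\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{\bf Uniform $L^\infty$ estimate of the temperature and global
well-posedness of the planar thermistor problem with arbitrarily
degenerate conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Yang proved global well-posedness of the time-dependent thermistor
problem when the electric conductivity $\sigma$ is comparable to a negative
power of the temperature. We show that in two space dimensions an upper bound
on $\sigma$ is all that is needed. If $\sigma$ is positive and continuous and
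lies below a nondecreasing function $S$ with $\int^\infty \mathrm{d}s/S(s)=\infty$,
then a H\"older continuous solution exists at every voltage, and its temperature
is bounded uniformly in time. The solution is unique if the coefficients are
locally Lipschitz. Every bounded conductivity is covered, however fast it decays
or oscillates, and the condition on $S$ is optimal. The proof rests on an
$L^\infty$ estimate of the temperature which involves neither a lower bound nor
a modulus of continuity of $\sigma$.
\end{abstract}

\tableofcontents

\section{Introduction}

A thermistor is a conductor whose resistance changes as the current heats it.
If $u$ is the temperature and $\phi$ the electric potential, the current density
is $-\sigma(u)\nabla\phi$ and heat is released at the rate
$\sigma(u)|\nabla\phi|^2$. In a conductor $\Omega$ with thermal conductivity
$\kappa(u)$, the balance of energy and of charge gives
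\begin{align}
&\partial_tu-\nabla\cdot(\kappa(u)\nabla u)=\sigma(u)|\nabla\phi|^2,\label{heat}\\
&\nabla\cdot(\sigma(u)\nabla\phi)=0.\label{pot}
\end{align}
We prescribe
\begin{equation}\label{BC}
u=g,\quad \phi=h\quad\text{on }\partial\Omega\times(0,T),\qquad
u(\cdot,0)=u_0\quad\text{in }\Omega .
\end{equation}
The resistivity $\rho=1/\sigma$ of a metal grows with the temperature, while that
of many ceramics falls. Equation \eqref{pot} is therefore not known to be
uniformly elliptic until $u$ has been bounded.

When $\sigma$ lies between two positive constants, the problem is well understood;
see Antontsev and Chipot \cite{AC}, Elliott and Larsson \cite{EL}, and Yuan and
Liu \cite{YL}. For steady states no such bounds are needed. In that case
$\phi^2/2+\int^u\kappa\rho$ obeys a maximum principle, which bounds the temperature
whenever $\int^\infty\kappa\rho=\infty$; see Cimatti \cite{Ci}. This argument does
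not carry over to the evolution problem.

For bounded conductivities with no positive lower bound, Xu \cite{X93} introduced
capacity solutions, whose temperature is not required to be bounded. He later proved
exponential integrability of the temperature \cite{X04}. Boundedness has been
obtained for small voltage \cite{X00}, and when $\sigma\to0$ with $\log\sigma$
uniformly continuous (see the account in \cite{X21}). Li and Yang \cite{LY} proved
global existence and uniqueness in Lipschitz domains of dimension two and three,
for $\kappa$ between two positive constants and $\rho(s)$ comparable to $1+s^p$,
$p>0$. They bound $u$ in BMO and deduce that $\sigma(u)$ is an $A_2$ weight.
For $\kappa=1$ and $C^{1,1}$ domains of any dimension, Xu \cite{X21} states a
global existence theorem under the conditions
\[
c_1e^{-\beta s}\le\sigma(s)\le c_2,\qquad |\sigma'(s)|\le c_3e^{\beta s},
\]
and asks whether $\sigma$ may be allowed to grow linearly. In the other
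direction, the temperature can blow up when $\rho$ is decreasing and integrable;
see \cite{AC} and Lacey \cite{La}.

Each of these large-data boundedness theorems for the evolution problem limits the
rate at which $\sigma$ decays or varies. In this paper we remove such limits
altogether in the plane, and we find the exact growth that an upper bound for
$\sigma$ may have. For instance, the conductivity
\[
\sigma(s)=s\log(e+s)\,\sin^2(e^{e^s})+e^{-e^s}
\]
is admissible. In particular, Xu's question has a positive answer in two
dimensions. The domain, the data and the bounds on $\kappa$ are as in \cite{LY}.
Our method does not apply in three dimensions.

In this generality $\sigma(u)$ satisfies no a priori $A_2$ bound, and we do not
estimate the modulus of continuity of $\phi$. We use instead the fact that
$\sigma(u)$ is constant on each isotherm. If a small disc is much hotter than its
surroundings, it is enclosed by a large family of isotherms, and these allow only
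a small part of the electric power to reach it. To make this quantitative we need
the Dirichlet integral of $u$ over a large disc, averaged over the very short time
interval that belongs to the small one. We bound it by a monotonicity formula.

Section 2 fixes the notation and Section 3 states the results. The $L^\infty$
estimate is proved in Section 4 and applied to the thermistor problem in
Section 5. Section 6 shows that the growth condition is optimal, and Section 7
lists what remains open.

\section{Notations}

Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain,
$\Omega_T=\Omega\times(0,T]$ and $\Gamma_T=\partial\Omega\times(0,T]$. We write
$B_r$ for the disc of radius $r$ about the origin, $Q_r=B_r\times(-r^2,0]$, and
$Q_r(x_0,t_0)=(x_0,t_0)+Q_r$. The data are assumed to satisfy, for some
$2<q_0<\infty$ and $c_0>0$,
\begin{equation}\label{data}
\begin{gathered}
u_0\in W^{1,q_0}(\Omega),\quad g,h\in L^\infty((0,T);W^{1,q_0}(\Omega)),\quad
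\partial_tg\in L^\infty((0,T);L^{q_0}(\Omega)),\\
u_0\ge c_0\ \text{in }\Omega,\qquad g\ge c_0\ \text{on }\Gamma_T,\qquad
g(\cdot,0)=u_0\ \text{on }\partial\Omega .
\end{gathered}
\end{equation}
We put $M=\|h\|_{L^\infty(\Omega_T)}$,
$k_0=\max\{\sup_\Omega u_0,\sup_{\Gamma_T}g\}$ and $\gamma=1-2/q_0$.

The functions $\kappa$ and $\sigma$ are positive and continuous on $[c_0,\infty)$,
and are extended by their values at $c_0$ to the rest of $\R$. For $K\ge c_0$ let
\[
\Sigma(K)=\max_{c_0\le s\le K}\sigma(s),\qquad
\Pi(K)=\max_{c_0\le s\le K}s^{-\gamma}\sigma(s).
\]

A \emph{weak solution} is a pair
\[
u\in C(\overline\Omega_T)\cap L^2((0,T);H^1(\Omega)),\qquad
\phi\in L^\infty((0,T);H^1(\Omega))
\]
which satisfies \eqref{BC} and solves \eqref{heat}--\eqref{pot} in the sense of
distributions. The maximum principle gives $|\phi|\le M$ and $u\ge c_0$. We write
\[
\mu=\sigma(u)|\nabla\phi|^2,\qquad f=\sigma(u)\phi\nabla\phi .
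\]
By \eqref{pot},
\begin{equation}\label{div}
\mu=\nabla\cdot f,\qquad |f|^2=\sigma(u)\phi^2\mu .
\end{equation}
In particular $\partial_tu\in L^2((0,T);H^{-1}(\Omega))$. The integral of
$\mu(\cdot,t)$ over a set is the electric power spent in that set.

\section{Main results}

We assume throughout that

\medskip\noindent
{\bf(H1)} $\kappa_0\le\kappa\le\kappa_1$ for some positive constants
$\kappa_0,\kappa_1$.

\medskip
Our first result is an a priori estimate.

\begin{theorem}[$L^\infty$ estimate of the temperature]\label{T1}
Let $(u,\phi)$ be a weak solution, and let $k_0\le P\le L$ be numbers such that
\[
\int_\Omega\mu(x,t)\dd x\le P\quad\text{for a.e. }t,\qquad
\sigma(u)\phi^2\le L\quad\text{a.e. in }\Omega_T .
\]
Then
\begin{equation}\label{main}
\|u\|_{L^\infty(\Omega_T)}\le CP^{1/3}L^{2/3},
\end{equation}
where $C$ depends only on $\Omega$, $\kappa_0$ and $\kappa_1$. In particular, $C$
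is independent of $\sigma$ and $T$.
\end{theorem}

For example, if $0<\sigma\le\sigma_1$, then \eqref{main} and Dirichlet's principle
give
\[
u\le C\Big(k_0+\sigma_1M^2+\sigma_1\|\nabla h\|_{L^\infty((0,T);L^2(\Omega))}^2\Big).
\]
The factor $P^{1/3}$ allows us to go beyond bounded conductivities, and even
beyond linear growth. We replace the hypothesis $\rho(s)\asymp1+s^p$ of \cite{LY}
by either one of the following.

\medskip\noindent
{\bf(H2a)} $\displaystyle\int^\infty\frac{\mathrm{d}s}{\Sigma(s)}=\infty$.
Equivalently, $\sigma\le S$ for some nondecreasing $S$ with
$\displaystyle\int^\infty\frac{\mathrm{d}s}{S(s)}=\infty$.

\medskip\noindent
{\bf(H2b)} $\displaystyle\int^\infty\frac{\mathrm{d}s}{\sigma(s)}=\infty$, and
$\sigma(s)=o(s^{1+\gamma/3})$ as $s\to\infty$.

\begin{theorem}[Global well-posedness]\label{T2}
Assume \eqref{data}, {\rm(H1)}, and one of {\rm(H2a)}, {\rm(H2b)}. Then
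\eqref{heat}--\eqref{BC} has a weak solution, and
\begin{equation}\label{reg}
\begin{gathered}
u\in C^{\alpha,\alpha/2}(\overline\Omega_T)\cap L^p((0,T);W^{1,q}(\Omega)),\qquad
\partial_tu\in L^p((0,T);W^{-1,q}(\Omega)),\\
\phi\in L^\infty((0,T);W^{1,q}(\Omega))
\end{gathered}
\end{equation}
for some $\alpha\in(0,1)$, some $q>2$ and all $1<p<\infty$. Its temperature is
bounded by a constant which depends on $\Omega,\kappa_0,\kappa_1,\sigma,c_0,q_0$
and the norms in \eqref{data}, but not on $T$. If $\kappa$ and $\sigma$ are
locally Lipschitz, the weak solution is unique.
\end{theorem}

No larger class of nondecreasing upper bounds is possible in (H2a).

\begin{theorem}[Optimality]\label{T3}
Let $S$ be positive, continuous and nondecreasing on $[1,\infty)$, with
$\int_1^\infty \mathrm{d}s/S(s)<\infty$. Then there is a locally Lipschitz
conductivity $0<\sigma\le S$ such that, for
\[
\Omega=\{1<|x|<e\},\qquad \kappa=1,\qquad u_0=g=1,\qquad h=\lambda\log|x|
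\]
and every sufficiently large constant $\lambda$, the temperature becomes
unbounded in finite time.
\end{theorem}

Theorem \ref{T3} is a version for the annulus of the thermal runaway found by
Lacey \cite{La} in one dimension.

\section{$L^\infty$ estimate of the temperature}

The system is invariant under translations and under
$(u,\phi)\mapsto(u,\phi)(rx,r^2t)$. In two dimensions this scaling also preserves
the power. In Sections 4.1--4.3, $(u,\phi)$ is a translated and rescaled weak
solution defined in $Q_1$, and all constants depend only on $\kappa_0$ and
$\kappa_1$. For $0<r\le1$ set
\[
m(r)=\frac1{|Q_r|}\iint_{Q_r}u,\qquad
E(r)=\frac1{|Q_r|}\iint_{Q_r}|u-m(r)|,\qquad
\delta(r)=\frac1{r^2}\iint_{Q_r}\mu .
\]
Thus $\delta(r)$ is the time average of the power spent in $B_r$. Given
$0<P\le L$, we say that the solution is \emph{of type $(P,L)$ in $Q_r$} if
\[
E(r)\le P,\qquad
\int_{B_r}\mu(x,t)\dd x\le P\ \text{ for a.e. }t\in(-r^2,0),\qquad
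\sigma(u)\phi^2\le L\ \text{ in }Q_r .
\]
This notion is scale invariant.

\subsection{Local estimates}

The first lemma is a standard comparison argument; compare \cite[Section 4]{LY}
and the potential estimates of \cite{DM}.

\begin{lemma}\label{lin}
There is $\theta\in(0,1/4]$ such that, if $\sigma(u)\phi^2\le L$ in $Q_r$, then
\begin{gather}
E(\theta r)\le\tfrac14E(r)+C\delta(r),\label{decay}\\
\sup_{-r^2/4<t\le0}\frac1{r^2}\int_{B_{r/2}}|u-m(r)|^2
+\frac1{r^2}\iint_{Q_{r/2}}|\nabla u|^2
\le C\big(E(r)^2+\delta(r)^2+L\delta(r)\big).\label{cacc}
\end{gather}
\end{lemma}

\begin{proof}
We may take $r=1$. Let $w$ solve
$\partial_tw-\nabla\cdot(\kappa(u)\nabla w)=\mu$ in $Q_1$ and vanish on the
parabolic boundary. Testing with approximations of $\operatorname{sign}w$ gives
$\sup_t\|w\|_{L^1(B_1)}\le\delta(1)$. Testing with $w$ and using \eqref{div} gives
\[
\sup_t\|w\|_{L^2(B_1)}^2+\|\nabla w\|_{L^2(Q_1)}^2\le CL\delta(1).
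\]
The function $z=u-m(1)-w$ solves the homogeneous equation. By the De
Giorgi--Nash--Moser theorem \cite{LSU} and Caccioppoli's inequality,
\[
\|z\|_{C^{\alpha,\alpha/2}(\overline Q_{1/2})}+\|\nabla z\|_{L^2(Q_{1/2})}
\le C\|z\|_{L^1(Q_1)}\le C(E(1)+\delta(1))
\]
for some $\alpha>0$. This proves \eqref{cacc}. It also gives
$E(\theta)\le C\theta^\alpha(E(1)+\delta(1))+C\theta^{-4}\delta(1)$, which is
\eqref{decay} once $\theta$ is fixed small enough.
\end{proof}

\begin{lemma}\label{log}
If $\sigma(u)\phi^2\le L$ in $Q_1$, then for $0<r<1$ and a.e. $t\in(-1,0)$,
\[
\int_{B_r}\mu(x,t)\dd x\le\frac{8\pi L}{\log(1/r)} .
\]
\end{lemma}

\begin{proof}
Testing \eqref{pot} with $\phi\zeta^2$ gives
$\int\mu\zeta^2\le4L\int|\nabla\zeta|^2$. Take
$\zeta=\min\{1,\log|x|/\log r\}$.
\end{proof}

These two lemmas bound $|m(\theta^{j+1})-m(\theta^j)|$ by a multiple of $1/j$,
which just fails to be summable. The next lemma supplies the missing decay. It
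is the only place in this section where we use that the conductivity is a
function of the temperature. Integration over level curves is used in a similar
way in the proof of Wente's inequality by Bethuel and Ghidaglia \cite{BG}.

\begin{lemma}\label{iso}
Let $w\in C(\overline B_R)\cap H^1(B_R)$, and let $\psi\in H^1(B_R)$ solve
$\nabla\cdot(\sigma(w)\nabla\psi)=0$. Suppose that $0<r<R$ and
$D:=\min_{\partial B_r}w-\max_{\partial B_R}w>0$. Then
$\nu=\sigma(w)|\nabla\psi|^2$ satisfies
\[
\int_{B_r}\nu\le\frac1{D^2}\int_{B_R}|\nabla w|^2\int_{B_R}\nu .
\]
\end{lemma}

\begin{proof}
Approximate $w$ by smooth functions, uniformly and in $H^1$, and approximate
$\sigma$ locally uniformly by smooth positive functions. The coefficients
converge uniformly, so the solutions with the boundary values of $\psi$ converge
to $\psi$ in $H^1$. We may therefore assume that $w,\sigma,\psi$ are smooth.

By Sard's theorem, almost every $k$ between $\max_{\partial B_R}w$ and
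$\min_{\partial B_r}w$ is a regular value of $w$. For such $k$, the part of
$\{w=k\}$ in $B_R\setminus\overline B_r$ consists of finitely many disjoint smooth
Jordan curves. Together they separate the two circles, so one of them, say
$\Gamma$, encloses $B_r$. Fix $x_*\in\Gamma$. Since $\sigma(w)=\sigma(k)$ on
$\Gamma$, the divergence theorem in the interior of $\Gamma$ gives
\[
\int_{B_r}\nu\le\int_\Gamma(\psi-\psi(x_*))\,\sigma(k)\,\partial_n\psi
\le\sigma(k)\Big(\int_\Gamma|\nabla\psi|\Big)^2
\le\Big(\int_{\{w=k\}}\sqrt\nu\Big)^2 .
\]
Take square roots and integrate in $k$. The coarea formula yields
$D(\int_{B_r}\nu)^{1/2}\le\int_{B_R}\sqrt\nu\,|\nabla w|$, and the
Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The Dirichlet integral on short time intervals}

Estimate \eqref{cacc} bounds the average of the Dirichlet integral over a time
interval of length $\tau$ only by $CLP/\tau$. We now reduce the loss to a
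logarithm. It is essential that the logarithm is multiplied by $P^2$ and not by
$LP$. The proof was suggested by the regularizing estimate for gradient flows of
convex functionals \cite{Br}, but does not use it.

\begin{proposition}\label{short}
If the solution is of type $(P,L)$ in $Q_1$ and $0<\tau\le1/16$, then
\[
\frac1\tau\int_{-\tau}^0\int_{B_{1/4}}|\nabla u|^2\dd x\dd t\le CA,
\qquad\text{where }A=LP+P^2\log\frac1\tau .
\]
\end{proposition}

\begin{proof}
In this proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^2)$,
and $-1/4<t<0$.

\emph{Step 1: localization.} Let $\eta\in C_c^\infty(B_{1/2})$ be radially
nonincreasing, with $\eta=1$ on $B_{1/4}$. Put
\[
\beta(k)=\int_{m(1)}^k\kappa,\qquad U=\eta\,(u-m(1)),\qquad V=\eta\,\beta(u).
\]
Then, in the whole plane,
\begin{equation}\label{UV}
\partial_tU=\Delta V+\eta\mu+F,\qquad
F=-2\nabla\eta\cdot\nabla\beta(u)-\beta(u)\Delta\eta .
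\end{equation}
Since $P\le L$, \eqref{cacc} gives
\begin{equation}\label{F}
\int_{-1/4}^0\big(\|F\|^2+\|\nabla V\|^2\big)\dd t\le CLP .
\end{equation}
Define $H(t)=(|t|^{-1}-\Delta)^{-1}(\eta\mu(t))$. We have
$\|\eta\mu\|_{L^1}\le P$, and $\|\eta\mu\|_{H^{-1}}^2\le CLP$ by \eqref{div}.
Plancherel's theorem therefore gives
\begin{equation}\label{H}
\|H(t)\|^2\le CP^2\int_{\R^2}\frac{\mathrm{d}\xi}{(|t|^{-1}+|\xi|^2)^2}\le CP^2|t|,
\qquad \|\nabla H(t)\|^2\le CLP .
\end{equation}
With $Z=V-H$ and $G=F+H/|t|$, equation \eqref{UV} becomes
\begin{equation}\label{UZ}
\partial_tU=\Delta Z+G .
\end{equation}

\emph{Step 2: a monotonicity formula.} Let $\varepsilon=\kappa_0/(2\kappa_1)$ and
$I=[1,1+\varepsilon]$. For $0<s\le1/8$ and $a\in I$ write $U_a=U(\cdot,-as)$, and
likewise for $V,Z,F,G,H$. For $a,b\in I$ define
\begin{gather*}
W_{ab}(s)=\int_a^bZ_c\dd c=\frac1s\int_{-bs}^{-as}Z\dd t,\qquad
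N(s)=\iint_{I^2}\|\nabla W_{ab}\|^2\dd a\dd b,\\
X(s)^2=\iint_{I^2}\|U_b-U_a\|^2\dd a\dd b,\qquad
Y(s)^2=\int_I\big(\|H_c\|^2+s^2\|G_c\|^2\big)\dd c .
\end{gather*}
Since $Z\in L^2((-1/4,0);H^1)$, the map $s\mapsto W_{ab}(s)$ is locally absolutely
continuous with values in $H^1$. Integrating \eqref{UZ} in time, and
differentiating the definition of $W_{ab}$, we find
\[
-s\Delta W_{ab}=U_b-U_a+s\int_a^bG_c\dd c,\qquad
s\,\partial_sW_{ab}=a(Z_b-Z_a)+\int_a^b(Z_b-Z_c)\dd c .
\]
Hence $N$ is locally absolutely continuous and
\begin{equation}\label{Nprime}
s^2N'(s)=2\iint_{I^2}\Big\langle U_b-U_a+s\int_a^bG_c\dd c,\
a(Z_b-Z_a)+\int_a^b(Z_b-Z_c)\dd c\Big\rangle\dd a\dd b .
\end{equation}
Because $\kappa_0\le\beta'\le\kappa_1$, we have pointwise
\[
(U_b-U_a)(V_b-V_a)\ge\kappa_0|U_b-U_a|^2,\qquad |V_b-V_a|\le\kappa_1|U_b-U_a| .
\]
The second inequality implies
\[
\iint_{I^2}\Big\|\int_a^b(V_b-V_c)\dd c\Big\|^2\dd a\dd b
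\le\varepsilon^2\kappa_1^2X^2 .
\]
Substitute $Z=V-H$ in \eqref{Nprime}. The terms that contain neither $G$ nor $H$
add up to at least $2(\kappa_0-\varepsilon\kappa_1)X^2=\kappa_0X^2$. The other terms
are bounded in absolute value by $C(XY+Y^2)$. By Young's inequality and \eqref{H},
\[
N'(s)\ge\frac{\kappa_0X^2}{2s^2}-\frac{CY^2}{s^2}
\ge\frac{\kappa_0X^2}{2s^2}-\frac{CP^2}{s}-C\int_I\|F(-cs)\|^2\dd c .
\]
Moreover $N(1/8)\le CLP$ by \eqref{F} and \eqref{H}. Integrating from $s$ to $1/8$
and using \eqref{F} again, we obtain
\[
\sup_{\tau\le s\le1/8}N(s)+\int_\tau^{1/8}\frac{X(s)^2}{s^2}\dd s\le CA .
\]
We can thus fix $s\in(\tau,2\tau)$ with $N(s)\le CA$ and $X(s)^2\le C\tau A$.

\emph{Step 3: comparison with a function independent of time.} For this $s$ put
\[
y=\frac6{\varepsilon^3}\iint_{I^2\cap\{a<b\}}W_{ab}\dd a\dd b
=\int_I\omega(c)Z_c\dd c,\qquad
\omega(c)=\frac{6(c-1)(1+\varepsilon-c)}{\varepsilon^3} .
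\]
The first expression shows that $\|\nabla y\|^2\le CA$. Since $\int_I\omega=1$,
the second gives $V_a-y=\int_I\omega(c)(V_a-V_c+H_c)\dd c$, so that
\[
\int_I\|V_a-y\|^2\dd a\le CX(s)^2+CP^2s\le C\tau A .
\]
Hence $\|V(t_1)-y\|^2\le C\tau A$ for some $t_1\in[-3\tau,-\tau]$. Now let
\[
\mathcal B(t)=\int_{\{\eta>0\}}\eta^2\int_{\beta^{-1}(y/\eta)}^{u(x,t)}
\Big(\beta(k)-\frac y\eta\Big)\dd k\dd x .
\]
This quantity lies between $1/(2\kappa_1)$ and $1/(2\kappa_0)$ times
$\int_{\{\eta>0\}}|V-y|^2$. It differs by a constant from
$\int(\eta^2\int_0^u\beta-\eta yu)\dd x$, so $\mathcal B'$ is the pairing of
$\partial_tU$ with $V-y$. By \eqref{UV} and \eqref{div},
\[
\mathcal B'=-\langle\nabla V+\eta f,\nabla(V-y)\rangle
+\langle F-f\cdot\nabla\eta,V-y\rangle .
\]
The function $F-f\cdot\nabla\eta$ vanishes outside $\{\eta>0\}$, and
$\int_{B_1}|f|^2\le LP$. Young's inequality gives
\[
\mathcal B'+\tfrac12\|\nabla V\|^2
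\le\frac C\tau\mathcal B+C\|\nabla y\|^2+CLP+\tau\|F\|^2 .
\]
We apply Gronwall's inequality on $(t_1,0)$, an interval of length at most $3\tau$.
Together with \eqref{F} it yields $\int_{t_1}^0\|\nabla V\|^2\dd t\le C\tau A$.
Since $|\nabla V|\ge\kappa_0|\nabla u|$ on $B_{1/4}$, the proposition follows.
\end{proof}

\subsection{Interior $L^\infty$ estimate}

Let $r_j=\theta^j$, and write $m_j,E_j,\delta_j$ for the values of $m,E,\delta$ at
$r_j$. We have $|m_{i+1}-m_i|\le\theta^{-4}E_i$. Summing \eqref{decay}, we obtain
\begin{equation}\label{sum}
|m_\ell-m_j|\le C\Big(E_j+\sum_{i=j}^{\ell-1}\delta_i\Big),\qquad 0\le j<\ell .
\end{equation}
Over $L/P$ scales this alone would allow the mean temperature to rise by $CL$.
The next lemma gains a factor $(P/L)^{1/3}$.

\begin{lemma}\label{block}
If the solution is of type $(P,L)$ in $Q_1$ and $\ell$ is an integer with
$1\le\ell\le L/P$, then $m_\ell-m_0\le CP^{1/3}L^{2/3}$.
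\end{lemma}

\begin{proof}
For all $j$ we have $\delta_j\le P$, and hence $E_j\le CP$ by \eqref{decay}. Put
$D=(m_\ell-m_0)/2$. Since $\sqrt{LP}\le P^{1/3}L^{2/3}$, we may assume that
$D\ge C_1\sqrt{LP}$, with a large constant $C_1$ to be fixed below. We claim that
\begin{equation}\label{claim}
\delta_{j+1}\le\frac{CLP^2}{D^2}\qquad
\text{whenever }1\le j\le\ell\text{ and }m_j-m_0\ge D .
\end{equation}

Let $e(t)=\|\nabla u(t)\|_{L^2(B_{1/4})}$ and consider a.e.
$t\in(-r_{j+1}^2,0)$. By Fubini's theorem and the Sobolev inequality on circles,
a continuous $H^1$ function $w$ on an annulus $\{r<|x|<2r\}$ satisfies
$|w|\le C(r^{-1}\|w\|_{L^2}+\|\nabla w\|_{L^2})$ on some concentric circle in that
annulus. We combine this with \eqref{cacc} at the radii $1$ and $r_j$. It follows
that there are $R\in(1/8,1/4)$ and $r\in(r_j/4,r_j/2)$, depending on $t$, such that
\[
\max_{\partial B_R}|u(\cdot,t)-m_0|+\max_{\partial B_r}|u(\cdot,t)-m_j|
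\le C\big(\sqrt{LP}+e(t)\big).
\]
Note that $r_{j+1}<r<R$. Fix $C_1$ so large that the right side is at most $D/2$
when $e(t)\le D/C_1$. For such $t$, Lemma \ref{iso} gives
\[
\int_{B_{r_{j+1}}}\mu(x,t)\dd x\le\frac{4Pe(t)^2}{D^2}.
\]
For the remaining $t$, the same integral is at most $P\le C_1^2Pe(t)^2/D^2$. We
average in $t$ and use Proposition \ref{short} with $\tau=r_{j+1}^2$. Since
$\log(1/\tau)\le C\ell\le CL/P$, the average of $e(t)^2$ is at most $CLP$. This
proves \eqref{claim}.

Now let $j$ be the largest index in $\{0,\dots,\ell-1\}$ with $m_j-m_0\le D$. Then
\eqref{claim} bounds $\delta_i$ for $j+2\le i\le\ell-1$, and \eqref{sum} gives
\[
D\le m_\ell-m_j\le CP+C\ell\,\frac{LP^2}{D^2}\le CP+\frac{CL^2P}{D^2}.
\]
Hence $D\le CP+CP^{1/3}L^{2/3}\le CP^{1/3}L^{2/3}$.
\end{proof}

\begin{proposition}\label{interior}
If the solution is of type $(P,L)$ in $Q_1$, then
$u(0,0)\le m(1)+CP^{1/3}L^{2/3}$.
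\end{proposition}

\begin{proof}
By Lemma \ref{log} and $P\le L$, the power spent in $B_{r_j}$ is at most
$CL/(j+1)$ for all $j\ge0$ and a.e. $t$. Induction in \eqref{decay} then gives
$E_j\le CL/(j+1)$. So there is a constant $C_2\ge1$ such that, for every $j\ge1$,
the solution is of type $(C_2L/j,\,C_2L)$ in $Q_{r_j}$. Lemma \ref{block},
rescaled to $Q_{r_j}$ and used with $\ell=j$, gives
\[
m_{2j}-m_j\le CLj^{-1/3}.
\]
Let $\ell_0=\lfloor L/P\rfloor\ge L/(2P)$. We use Lemma \ref{block} in $Q_1$ with
$\ell=\ell_0$, and then the last inequality with $j=2^i\ell_0$, $i\ge0$. Since $u$
is continuous,
\[
u(0,0)-m_0=\lim_{i\to\infty}(m_{2^i\ell_0}-m_0)
\le CP^{1/3}L^{2/3}+CL\sum_{i\ge0}(2^i\ell_0)^{-1/3}\le CP^{1/3}L^{2/3}.\qedhere
\]
\end{proof}

\subsection{Global $L^\infty$ estimate}

\begin{proof}[Proof of Theorem \ref{T1}]
Constants may now depend on $\Omega$. Let
$d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\mathcal G$ be the Dirichlet
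Green function of the linear operator $\partial_t-\nabla\cdot(\kappa(u)\nabla)$ in
$\Omega$. For some $\alpha>0$ it satisfies
\[
\int_\Omega\mathcal G(x,t;y,s)\dd x\le1,\qquad
0\le\mathcal G(x,t;y,s)\le\frac C{t-s}\Big(\frac{d(x)}{\sqrt{t-s}}\Big)^\alpha .
\]
The last bound follows from $\mathcal G\le C/(t-s)$ (see \cite{Ar}) and the
boundary H\"older estimate \cite{LSU} at the scale $\sqrt{t-s}/2$. It holds for
all $t>s$, because $\R^2\setminus\Omega$ occupies a fixed fraction of every disc
centered on $\partial\Omega$. By Duhamel's formula and the maximum principle,
\[
0\le u\le P+w,\qquad
w(x,t)=\int_0^t\!\int_\Omega\mathcal G(x,t;y,s)\mu(y,s)\dd y\dd s .
\]

Fix $(x_0,t_0)\in\Omega_T$, put $R=\min\{d(x_0),\sqrt{t_0}\}$, and let $t\le t_0$.
If $R=\sqrt{t_0}$, then $\int_\Omega w(x,t)\dd x\le PR^2$. If $R=d(x_0)$, then
$d\le2R$ on $x_0+B_R$, and
\[
\int_{x_0+B_R}w(x,t)\dd x
\le CP\int_0^\infty\min\big\{1,(R^2/s)^{1+\alpha/2}\big\}\dd s\le CPR^2 .
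\]
In both cases the mean of $u$ over $Q_R(x_0,t_0)$ is at most $CP$. Since $u\ge0$,
so is its mean oscillation. The solution is therefore of type $(CP,CL)$ in this
cylinder, and Proposition \ref{interior} gives
$u(x_0,t_0)\le CP+CP^{1/3}L^{2/3}$.
\end{proof}

\section{The degenerate thermistor problem}

In this section we prove Theorem \ref{T2}. We truncate $\sigma$ at a level $K$
and show that, for a suitable $K$, the temperature never reaches that level.

\subsection{Preliminaries}

The following linear estimates are known. Part (i) is Meyers' estimate, for which
see \cite{Gr} in Lipschitz domains. For (ii) see \cite[Chapter III]{LSU}, and for
(iii) see \cite[Lemma 6.2]{LY}.

\begin{lemma}\label{known}
Let $a$ be measurable and lie between two positive constants. The following hold
for all $q>2$ sufficiently close to $2$.

{\rm(i)} If $\psi\in H^1_0(\Omega)$ and $\nabla\cdot(a\nabla\psi)=\nabla\cdot F$,
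then $\|\psi\|_{W^{1,q}(\Omega)}\le C\|F\|_{L^q(\Omega)}$.

{\rm(ii)} If $\partial_tw-\nabla\cdot(a\nabla w)=\nabla\cdot F$ with zero initial
and boundary values, and $2/p+2/q<1$, then
$\|w\|_{C^{\alpha,\alpha/2}(\overline\Omega_T)}\le C\|F\|_{L^p((0,T);L^q(\Omega))}$
for some $\alpha>0$.

{\rm(iii)} If moreover $a\in C(\overline\Omega_T)$, then
$\|w\|_{L^p((0,T);W^{1,q}(\Omega))}\le C\|F\|_{L^p((0,T);L^q(\Omega))}$ for all
$1<p<\infty$.

In {\rm(i)} and {\rm(ii)}, the exponents and constants depend on $a$ only through
its bounds.
\end{lemma}

The next lemma will select the truncation level.

\begin{lemma}\label{level}
Each of {\rm(H2a)} and {\rm(H2b)} implies that $\int^\infty\rho=\infty$ and
\[
\liminf_{K\to\infty}\frac{\Pi(K)\Sigma(K)^2}{K^3}=0 .
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Under (H2b) we have $\Pi(K)=o(K^{1-2\gamma/3})$ and
$\Sigma(K)=o(K^{1+\gamma/3})$, which gives the second.

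Assume (H2a), and suppose that the lower limit is positive. Then there is $b>0$
such that $\Pi(K)\Sigma(K)^2\ge b^3K^3$ for all $K\ge c_0$. For $i\ge0$ put
$s_i=2^ic_0$, $b_i=bs_i^{\gamma/3}$ and $S_i=\Sigma(s_{i+1})$. Given $K$, choose
$i$ such that the maximum defining $\Pi(K)$ is attained in $[s_i,s_{i+1})$. Then
$K\ge s_i$ and $\Pi(K)\le s_i^{-\gamma}\Sigma(\min\{K,s_{i+1}\})$. Consequently
\[
\Sigma(K)\ge b_iK\ \text{ if }K\le s_{i+1},\qquad
\Sigma(K)\ge S_i\max\big\{1,(b_iK/S_i)^{3/2}\big\}\ \text{ if }K>s_{i+1}.
\]
Summing over the possible values of $i$, we get
\[
\int_{c_0}^\infty\frac{\mathrm{d}K}{\Sigma(K)}
\le\sum_{i\ge0}\bigg(\int_{s_i}^{s_{i+1}}\frac{\mathrm{d}K}{b_iK}
+\int_0^\infty\frac{\mathrm{d}K}{S_i\max\{1,(b_iK/S_i)^{3/2}\}}\bigg)
=\sum_{i\ge0}\frac{3+\log2}{b_i}<\infty .
\]
This contradicts (H2a).
\end{proof}

\subsection{Construction of approximating solutions}

For $K\ge c_0$ let $\sigma_K(s)=\sigma(\min\{s,K\})$. This function lies between
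two positive constants, so the problem with $\sigma_K$ in place of $\sigma$ is
non-degenerate. We recall why it has a weak solution.

Given $w\in C(\overline\Omega_T)$, solve
$\nabla\cdot(\sigma_K(w)\nabla\phi)=0$ and then
\[
\partial_tu-\nabla\cdot(\kappa(w)\nabla u)
=\nabla\cdot(\sigma_K(w)\phi\nabla\phi),
\]
with the data \eqref{BC}. By Lemma \ref{known}(i), $\phi$ is bounded in
$L^\infty((0,T);W^{1,q}(\Omega))$ independently of $w$. The function
$\tilde g=g+u_0-g(\cdot,0)$ is H\"older continuous, and $u-\tilde g$ solves a
problem as in Lemma \ref{known}(ii), with $F$ bounded in
$L^\infty((0,T);L^q(\Omega))$. So the map $w\mapsto u$ has its range in a bounded
subset of $C^{\alpha,\alpha/2}(\overline\Omega_T)$. By this compactness and the
energy estimates for the two linear problems, it is continuous on
$C(\overline\Omega_T)$. Schauder's theorem gives a fixed point, and hence a weak
solution $(u_K,\phi_K)$.

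The same estimates, together with Lemma \ref{known}(iii) and the equation, show
that every weak solution of a truncated problem satisfies \eqref{reg}.

Since $\int^\infty\rho=\infty$, we can fix $k_1>k_0$ with
$\Lambda:=\int_{k_0}^{k_1}\rho\ge4M^2/\kappa_0$. Until the end of Section 5.3,
constants may depend on the quantities listed in Theorem \ref{T2}, but not on $K$
or $T$.

\begin{proposition}\label{power}
For $K\ge k_1$ and a.e. $t\in(0,T)$,
\[
\int_\Omega u_K\dd x\le C,\qquad
\mathcal P(t):=\int_\Omega\sigma_K(u_K)|\nabla\phi_K|^2\dd x\le C\,\Pi(K).
\]
\end{proposition}

\begin{proof}
Write $u=u_K$. As in the integrability estimates of \cite{X04,X21}, we use
functions of the temperature to test both equations. Let $\chi=0$ on
$(-\infty,k_0]$, $\chi'=\rho/\Lambda$ on $(k_0,k_1)$ and $\chi=1$ on
$[k_1,\infty)$. Put $\Psi(s)=\int_0^s\chi$ and
$\mathcal D=\int_\Omega\chi'(u)|\nabla u|^2$.

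The function $(1-\chi(u))h$ has the same boundary values as $\phi_K$ and vanishes
where $u\ge k_1$. By Dirichlet's principle,
\[
\mathcal P\le2\Sigma(k_1)\int_\Omega|\nabla h|^2+\frac{2M^2}\Lambda\mathcal D
\le C+\frac{\kappa_0}2\mathcal D .
\]
Testing the heat equation with $\chi(u)$ gives
$\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega\Psi(u)+\kappa_0\mathcal D\le\mathcal P$.
Therefore
\begin{equation}\label{Psi}
\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega\Psi(u)+\mathcal P
\le2\mathcal P-\kappa_0\mathcal D\le C .
\end{equation}

Next let $\xi\in H_0^1(\Omega)$ solve $-\Delta\xi=1$, so that
$0\le\xi\le\xi_1$ for a constant $\xi_1$. With $\beta(s)=\int_0^s\kappa$ we have
\[
\int_\Omega\nabla\beta(u)\cdot\nabla\xi
=\int_\Omega(\beta(u)-\beta(g))+\int_\Omega\nabla\beta(g)\cdot\nabla\xi
\ge\kappa_0\int_\Omega u-C .
\]
Testing the heat equation with $\xi$ thus gives
$\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega u\xi+\kappa_0\int_\Omega u
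\le\xi_1\mathcal P+C$. In view of \eqref{Psi}, the quantity
$\mathcal Y=\int_\Omega(u\xi+\xi_1\Psi(u))$ satisfies
\[
\mathcal Y'+\kappa_0\int_\Omega u\le C,\qquad
\xi_1\int_\Omega(u-k_1)\le\mathcal Y\le2\xi_1\int_\Omega u .
\]
Hence $\mathcal Y'+\kappa_0\mathcal Y/(2\xi_1)\le C$. This bounds $\mathcal Y$, and
with it $\int_\Omega u$, uniformly in time.

Finally, $\sigma_K(s)\le\Pi(K)s^\gamma$ for all $s\ge c_0$, and $\gamma+2/q_0=1$.
Dirichlet's principle and H\"older's inequality give
\[
\mathcal P\le\Pi(K)\int_\Omega u^\gamma|\nabla h|^2
\le\Pi(K)\|u\|_{L^1(\Omega)}^\gamma\|\nabla h\|_{L^{q_0}(\Omega)}^2
\le C\,\Pi(K).\qedhere
\]
\end{proof}

\subsection{Existence of solution}

We have $0<\Pi(c_0)\le\Pi(K)\le c_0^{-\gamma}\Sigma(K)$ and
$\sigma_K(u_K)\phi_K^2\le M^2\Sigma(K)$. By Proposition \ref{power}, there are
constants $C_3,C_4$ such that Theorem \ref{T1} applies to $(u_K,\phi_K)$ with
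$P=C_3\Pi(K)$ and $L=C_4\Sigma(K)$, for every $K\ge k_1$. The constant in that
theorem does not depend on the conductivity, so
\[
\|u_K\|_{L^\infty(\Omega_T)}^3\le C\,\Pi(K)\Sigma(K)^2 .
\]
By Lemma \ref{level} we can choose $K\ge k_1$, independently of $T$, such that the
right side is less than $K^3$. Then $u_K<K$ and $\sigma_K(u_K)=\sigma(u_K)$. Thus
$(u_K,\phi_K)$ solves the original problem, satisfies \eqref{reg}, and obeys the
asserted bound.

\subsection{Uniqueness of solution}

Here we follow \cite[Section 6.4]{LY}. The argument uses neither (H2a) nor (H2b).
Let $\kappa,\sigma$ be locally Lipschitz, and let $(u_1,\phi_1)$ and
$(u_2,\phi_2)$ be weak solutions. They are bounded, so they solve a common
truncated problem and satisfy \eqref{reg}. Put $\bar u=u_1-u_2$ and
$f_i=\sigma(u_i)\phi_i\nabla\phi_i$. By Lemma \ref{known}(i) and the embedding
$W^{1,q}(\Omega)\subset L^\infty(\Omega)$, we have for a.e. $t$
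\[
\|\phi_1-\phi_2\|_{W^{1,q}(\Omega)}+\|f_1-f_2\|_{L^q(\Omega)}
\le C\|\bar u(t)\|_{L^\infty(\Omega)} .
\]
Moreover
\[
\partial_t\bar u-\nabla\cdot(\kappa(u_1)\nabla\bar u)
=\nabla\cdot\big((\kappa(u_1)-\kappa(u_2))\nabla u_2+f_1-f_2\big).
\]
Let $[0,t_0]$ be the largest initial interval on which $\bar u=0$, and suppose
that $t_0<T$. For large finite $p$, Lemma \ref{known}(ii) gives
\[
\|\bar u\|_{L^\infty(\Omega_{t_0+\tau})}
\le C\Big(\int_{t_0}^{t_0+\tau}\big(1+\|\nabla u_2\|_{L^q(\Omega)}\big)^p\dd t\Big)^{1/p}
\|\bar u\|_{L^\infty(\Omega_{t_0+\tau})},
\]
with $C$ independent of $\tau$. For small $\tau$ this forces $\bar u=0$ up to time
$t_0+\tau$, a contradiction. Hence $u_1=u_2$, and then $\phi_1=\phi_2$. This
completes the proof of Theorem \ref{T2}. \qed

\section{Optimality of the growth condition}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the conductivity.} For $s\ge1$ define
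$\sigma(s)=\min_{1\le k\le s}S(k)(s/k)^2$. Then $0<\sigma\le S$ and
\[
\sigma(s)\le\sigma(s')\le(s'/s)^2\sigma(s)\qquad\text{for }s\le s' .
\]
So $\sigma$ is nondecreasing and locally Lipschitz, and $\sigma(2s)\le4\sigma(s)$.
Since $S$ is nondecreasing,
\[
\rho(s)=\frac1{s^2}\max_{1\le k\le s}\frac{k^2}{S(k)}
\le\frac C{s^2}\Big(1+\int_1^s\frac{k\dd k}{S(k)}\Big).
\]
By Fubini's theorem, $\Lambda_\infty:=\int_1^\infty\rho<\infty$.

By uniqueness, a weak solution is radial. In the variable $y=\log|x|\in(0,1)$ it
solves
\begin{equation}\label{radial}
e^{2y}\partial_tu=\partial_y^2u+J(t)^2\rho(u),\qquad
u=1\ \text{ on the parabolic boundary},
\end{equation}
with the current $J(t)=\lambda/\int_0^1\rho(u)\dd y$. When the current is
prescribed instead, \eqref{radial} is globally solvable and obeys the comparison
principle. A larger current then gives a larger solution, and a nondecreasing
current gives a solution that is nondecreasing in time.

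\emph{Step 2: constant current.} Fix $k\ge1$, put $j=\sigma(k)$ and $\tau=k/j$,
and let $z$ solve \eqref{radial} with $J\equiv j$. The function $k+jt$ is a
supersolution, so $z\le2k$ up to time $\tau$. Let $\zeta$ solve
$\zeta'=(2\int_\zeta^\infty\rho)^{1/2}$ with $\zeta(0)=1$. Then
$\zeta''=-\rho(\zeta)$, so $\zeta(jy)$ and $\zeta(j(1-y))$ are also supersolutions.
Hence $|\partial_yz|\le j\sqrt{2\Lambda_\infty}$ at $y=0$ and $y=1$. Integrating
the equation gives
\[
j^2\int_0^\tau\!\int_0^1\rho(z)\dd y\dd t
\le2e^2k+2j\tau\sqrt{2\Lambda_\infty}=C_5j\tau,
\qquad C_5=2e^2+2\sqrt{2\Lambda_\infty}.
\]
As $\rho(z)$ is nonincreasing in time, we conclude that
\begin{equation}\label{volt}
j\int_0^1\rho(z(y,\tau))\dd y\le C_5 .
\end{equation}

\emph{Step 3: runaway.} Let $t_0=0$ and $t_{i+1}=t_i+2^i\rho(2^i)$. Since $\rho$ is
nonincreasing and integrable, $t_*=\lim t_i$ is finite. Put $j(t)=\sigma(2^i)$ on
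$[t_i,t_{i+1})$, so that $j(t)\to\infty$ as $t\to t_*$. Let $\underline u$ solve
\eqref{radial} with the current $j(t)$. It is nondecreasing in time, and comparison
with Step 2 on $[t_i,t_{i+1}]$ gives
\[
\sigma(2^i)\int_0^1\rho(\underline u(y,t))\dd y\le C_5\qquad\text{for }t_{i+1}\le t<t_* .
\]
Using $\sigma(2^{i+1})\le4\sigma(2^i)$, and $\underline u\ge1$ on the first interval,
we obtain $j(t)\int_0^1\rho(\underline u)\dd y\le4C_5$ for all $t<t_*$.

Let $\lambda>4C_5$, and suppose that a weak solution exists with $T=t_*$. At any
time $t<t_*$ when $u\ge\underline u$, we have $J(t)>j(t)$. Conversely, if $J\ge j$
on $[0,t)$, then $u\ge\underline u$ on $[0,t]$. Since $J$ is continuous and $j$ is
right-continuous, it follows that $J>j$ on all of $[0,t_*)$. This is impossible,
because $J$ is bounded when $u$ is.

So there is no weak solution with $T=t_*$, and for every $K>1$ the truncated
solution $u_K$ must reach the level $K$ before time $t_*$. Until it does, it is the
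unique solution of the original problem. That solution therefore becomes unbounded
no later than $t_*$.
\end{proof}

\section{Conclusions}

In the plane, and with $\kappa$ between two positive constants, global
well-posedness of the thermistor problem requires no condition on the decay or the
oscillation of the electric conductivity. A continuous nondecreasing upper bound
$S$ excludes blow-up, for all conductivities below it and all data, if and only if
$\int^\infty \mathrm{d}s/S(s)=\infty$.

Two questions are not settled here. The first is whether the steady-state condition
$\int^\infty\rho=\infty$ is sufficient by itself in the plane. Theorem \ref{T2}
shows that it is when $\sigma(s)=o(s^{1+\gamma/3})$. The second is whether every
bounded conductivity is admissible in three dimensions. Lemmas \ref{log} and
\ref{iso} rely on two planar facts, the scale invariance of the power and the
one-dimensionality of the isotherms, and we have no substitute for them.

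\end{document}
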